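\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tile}{\operatorname{Tile}}
\newcommand{\term}[1]{\textsf{#1}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\tikzset{lat/.style={x={(0.7cm,0cm)},y={(0.35cm,0.6062cm)},line join=round,font=\small}}
\newcommand{\points}{
\coordinate (X1) at (5,3); \coordinate (X2) at (7,2); \coordinate (X3) at (8,3);
\coordinate (X4) at (5,6); \coordinate (X5) at (2,6); \coordinate (X6) at (1,8);
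\coordinate (X7) at (-1,9); \coordinate (X8) at (-1,6); \coordinate (X9) at (-4,6);
\coordinate (X10) at (-3,4); \coordinate (X11) at (-4,3); \coordinate (X12) at (-1,0);
\coordinate (X13) at (2,0); \coordinate (X14) at (5,0);
\coordinate (V) at (4,6); \coordinate (R) at (0,5); \coordinate (S) at (-1,3);
\coordinate (T) at (0,0); \coordinate (I) at (1,2); \coordinate (J) at (2,3);}
\newcommand{\outline}{
\draw[very thick] (X1)--(X2)--(X3)--(X4)--(X5)--(X6)--(X7)--(X8)--(X9)--(X10)--(X11)--(X12)--(X14)--cycle;
\foreach \k/\d in {1/290,2/270,3/0,4/60,5/45,6/30,7/90,8/120,9/135,10/150,11/180,12/240,13/270,14/300}
{\fill (X\k) circle (1.4pt); \path (X\k) ++(\d:0.45cm) node {$X_{\k}$};}}

\title{An aperiodic pair of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Turtle tile can be cut into four congruent convex pentagons and one convex heptagon. We prove that these two shapes, unmarked and with reflections allowed, tile the plane but never periodically. The smallest aperiodic sets of convex polygons known so far had three members. The proof can be checked by hand.
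\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the two convex polygons of Figure~\ref{fig:pair}. Their vertices lie on the triangular lattice $\Z+\rho\Z$, where $\rho=e^{i\pi/3}$:
\begin{equation}\label{eq:pair}
\begin{aligned}
P:&\quad 0,\ \ 3,\ \ 3+\rho,\ \ 3\rho,\ \ -1+2\rho;\\
K:&\quad 0,\ \ 5,\ \ 5+3\rho,\ \ 4+6\rho,\ \ 2+6\rho,\ \ 5\rho,\ \ -1+3\rho.
\end{aligned}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[lat,auto=right]
\draw[very thick,fill=green!20] (0,0) -- node{$3$} (3,0) -- node{$1$} (3,1)
 -- node{$\sqrt7$} (0,3) -- node{$\sqrt3$} (-1,2) -- node{$\sqrt3$} (0,0);
\node at (0.9,1.2) {$P$};
\begin{scope}[xshift=5.5cm]
\draw[very thick,fill=orange!25] (0,0) -- node{$5$} (5,0) -- node{$3$} (5,3)
 -- node{$\sqrt7$} (4,6) -- node{$2$} (2,6) -- node{$\sqrt7$} (0,5)
 -- node{$\sqrt7$} (-1,3) -- node{$\sqrt7$} (0,0);
\node at (2.2,2.9) {$K$};
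\end{scope}
\end{tikzpicture}
\caption{The pentagon and the heptagon, with their side lengths.}\label{fig:pair}
\end{figure}

A \term{tiling} by a set of polygons is a covering of the plane by congruent copies of them with disjoint interiors. As in \cite{GS,hat}, congruence includes reflections. The tiles carry no marking and need not meet edge to edge. A \term{period} of a tiling is a non-zero translation that preserves it. The set is \term{aperiodic} if it has tilings and none of them has a period.

Matching rules are usually built into tiles as bumps and notches, which convexity forbids. Ammann nevertheless derived from the Penrose rhombs an aperiodic set of three convex polygons \cite[Chapter~10]{GS}. The following problem is posed in the book of Croft, Falconer and Guy \cite{CFG}; see also \cite{Su}.

\begin{question*}
Is there an aperiodic set consisting of two unmarked convex polygons, or even of one?
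\end{question*}

Rao's computer-assisted classification of pentagons \cite{Rao} rules out one. We will see that two are enough: the pair \eqref{eq:pair} is aperiodic.

\subsection{Decoration}

Smith, Myers, Kaplan and Goodman-Strauss \cite{hat} introduced a family of non-convex polygons $\Tile(a,b)$. It contains the Hat $\Tile(1,\sqrt3)$, the Turtle $\Tile(\sqrt3,1)$, and $\Tile(1,1)$, which underlies the Spectre \cite{chiral}.

In Section~\ref{ss:contr} we use the way Chéritat \cite{Ch} analyses the Spectre. He splits it into two symmetric pieces: D3, a regular hexagon with triangular dents, and D2, a rhomb with the same dents. The sides of the hexagons and rhombs are coloured blue and yellow, and either colour can be contracted. Figure~\ref{fig:deco} shows this decoration on the Turtle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[lat]
\points
\fill[blue!8] (X1)--(X2)--(X3)--(X4)--(X5)--(X6)--(X7)--(X8)--(J)--(I)--(X13)--(X14)--cycle;
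\fill[black!8] (X8)--(X9)--(X10)--(X11)--(X12)--(X13)--(I)--(J)--cycle;
\draw[blue,thick] (I)--(X14)--(X2)--(X4)--(X6)--(X8)--cycle (X10)--(X12);
\draw[yellow!70!black,very thick] (X8)--(X10) (X12)--(I);
\draw[dashed] (X8)--(J)--(I)--(X13);
\outline
\node[above left] at (I) {$I$}; \node[right] at (J) {$J$};
\end{tikzpicture}
\caption{The dashed line separates D2 (left) from D3 (right). The segments $X_8X_{10}$ and $X_{12}I$ are yellow, and the other sides of the hexagon and of the rhomb are blue.}\label{fig:deco}
\end{figure}

\subsection{Dissection, observations}

The tile has no symmetry, but the splitting provides isometries that link its four right-angled corners. The rotation of order three of D3 sends $X_3$ to $X_7$. The reflection in the seam $X_8J$ sends $X_7$ to $X_9$. The reflection of D2 in its diagonal $X_{10}I$ sends $X_9$ to $X_{11}$.

Cut off the corner $X_3$ along a segment from $X_1$ to a point $V$ of the edge $X_4X_5$, and carry the resulting pentagon around by these three isometries. We obtain Figure~\ref{fig:cut}. Each of the four reflex angles has been cut, and what remains is a convex heptagon.

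\begin{figure}[ht]
\centering
\begin{tikzpicture}[lat]
\points
\draw[fill=orange!25] (X14)--(X1)--(V)--(X5)--(R)--(S)--(T)--cycle;
\draw[fill=green!20] (X3)--(X4)--(V)--(X1)--(X2)--cycle;
\draw[fill=green!20] (X7)--(X8)--(R)--(X5)--(X6)--cycle;
\draw[fill=green!45] (X9)--(X8)--(R)--(S)--(X10)--cycle;
\draw[fill=green!20] (X11)--(X12)--(T)--(S)--(X10)--cycle;
\outline
\node[above] at (V) {$V$}; \node[below right] at (R) {$R$};
\node[right] at (S) {$S$}; \node[below] at (T) {$T$};
\node at (2.2,2.9) {$K$}; \node at (5.9,3.9) {$P_3$}; \node at (0.1,7) {$P_7$};
\node at (-1.9,4.8) {$P_9$}; \node at (-2,2.2) {$P_{11}$};
\end{tikzpicture}
\caption{The dissection. The pentagon $P_9$ is a mirror image of the other three.}\label{fig:cut}
\end{figure}

It matters that $V\ne X_5$. For $V=X_5$ the remainder is a hexagon with two opposite sides parallel and equal, and such a hexagon tiles periodically on its own. The extra side $VX_5$ prevents this. We will prove that it also prevents every other unwanted arrangement.

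\subsection{Summary of main results}

\noindent 1.\ In Proposition~\ref{prop:cut} we cut $\Tile(a,b)$ into four copies of a convex pentagon $P$ and one convex heptagon $K$. Up to scale there are two free parameters.

\medskip\noindent 2.\ We prove in Theorem~\ref{thm:equiv} that, outside finitely many values of one angle, the tiles of any tiling by $P$ and $K$ group uniquely into copies of this dissection.

\medskip\noindent 3.\ We deduce Theorem~\ref{thm:main}: \emph{such a pair is aperiodic if and only if $a\neq b$. In particular the pair \eqref{eq:pair} is aperiodic.} The absence of periods for $\Tile(a,b)$ is known, but the blue and yellow contractions give a short proof, which we include. Only the existence of tilings is quoted.

\medskip\noindent 4.\ With Rao's theorem it follows that the least size of an aperiodic set of convex polygons is exactly two (Corollary~\ref{cor:two}).

\medskip\noindent 5.\ Like the Hat, our pair needs reflections. The variant of the question in which they are forbidden is not settled here; see Section~\ref{sec:refl}.

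\subsection{Acknowledgements and earlier work}

The closest earlier work is that of Sugimoto \cite{Su}. He cuts $\Tile(1,1)$ into five convex polygons in several ways, and obtains sets of three shapes that are aperiodic when reflections are forbidden. He found the cut into four pentagons and a hexagon, which is our limit case $a=b$, $V=X_5$, and noted that it fails. His Method~3 shortens two sides in three of these pentagons, which leaves a heptagon and two kinds of pentagon. We shorten one side in all four, so that they stay congruent, and we take $a\ne b$, so that reflections create no periodic tiling. Our numbering of the vertices is his. More recently, Džuklevski \cite{Dz} has converted arbitrary sets of Wang tiles into convex polygons, using six per Wang tile. We know of no earlier aperiodic set of two convex polygons.

The D3/D2 splitting, the dents and the two contractions are taken from \cite{Ch}. There the decoration is credited to Yoshiaki Araki, and the lift of the tilings to four dimensions to Nan Ma. James Smith \cite{Sm} also describes these tilings by hexagons and rhombs. Proving non-periodicity by comparing two degenerate deformations goes back to \cite{hat}, and proofs by hand are given in \cite{AA,Sm}. Plücker relations were used to force aperiodicity of rhomb tilings by Bédaride and Fernique \cite{BF}. Section~\ref{ss:contr} combines these ideas, and its conclusion is not new.

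\section{Analysis}

We identify the plane with $\C$. Angles are in degrees, and $e(\theta)$ is the unit vector of direction $\theta$, so that $\rho=e(60)$. All our tilings are locally finite, since they use finitely many shapes.

\subsection{The tile}

For $a,b>0$, $\Tile(a,b)$ is the simple polygon $X_1\dots X_{14}$ described counterclockwise by the following table. Indices are taken modulo $14$.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{l|cccccccccccccc}
k&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
\text{length of }X_kX_{k+1}&b&b&a&a&b&b&a&a&b&b&a&a&a&a\\
\text{its direction}&330&30&120&180&90&150&240&180&270&210&300&0&0&60\\
\text{angle at }X_k&270&120&90&120&270&120&90&240&90&240&90&120&180&120
\end{array}
\]
The sequence of non-flat angles shows that it has no symmetry. We use the following published result.

\begin{theorem*}[\cite{hat}]
For all $a,b>0$, $\Tile(a,b)$ tiles the plane. If $a=b$, it has a tiling with two independent periods.
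\end{theorem*}

The pair \eqref{eq:pair} only needs the case of the Turtle, for which a construction by hand is given in \cite[Theorem~1]{AA}.

\subsection{The pentagon and the heptagon}

Let $a,b,x$ satisfy
\begin{equation}\label{eq:range}
0<x<a,\qquad \frac a2+x<\sqrt3\,b<a+x.
\end{equation}
Let $P$ be the pentagon with vertices
\[O=0,\qquad E=a,\qquad A=a+x\,e(60),\qquad B=ib+b\,e(30),\qquad F=ib.\]
We call $AB$ its \term{base}, and $EA$ and $BF$ its \term{legs}. The legs have lengths $x$ and $b$. We have
\[B-A=(2\sqrt3\,b-a-2x)\,e(120)+\sqrt3\,(a+x-\sqrt3\,b)\,e(150),\]
and both coefficients are positive by \eqref{eq:range}. So $B-A=y\,e(\theta)$ with $y>0$ and $120<\theta<150$. The sides of $P$ have directions $0,60,\theta,210,270$. Hence $P$ is convex, and its angles at $O,E,A,B,F$ are
\[90,\qquad 120,\qquad \alpha=240-\theta,\qquad \beta=210-\alpha,\qquad 120.\]
Note that $90<\alpha<120$.

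Define four points by
\[V=X_4+x\,e(180),\quad R=X_8+x\,e(300),\quad S=X_{10}+b\,e(330),\quad T=X_{12}+x.\]
Since $0<x<a$, the point $V$ is interior to $X_4X_5$, and $T$ is interior to $X_{12}X_{13}$. Put
\begin{gather*}
P_3=X_3X_4VX_1X_2,\qquad P_7=X_7X_8RX_5X_6,\\
P_9=X_9X_8RSX_{10},\qquad P_{11}=X_{11}X_{12}TSX_{10},\qquad K=X_{14}X_1VX_5RST.
\end{gather*}

\begin{proposition}\label{prop:cut}
The four pentagons are congruent to $P$, with their vertices listed in the order $O,E,A,B,F$. The polygon $K$ is a convex heptagon. These five polygons have disjoint interiors and their union is $\Tile(a,b)$.
\end{proposition}

\begin{proof}
Compare the four sides other than the base with the table. Up to translation, $P_3$, $P_7$ and $P_{11}$ are $P$ rotated by $120$, $240$ and $300$, and $P_9$ is the complex conjugate of $P$. This also gives the lengths and directions of the bases, hence the following description of $K$:
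\[
\begin{array}{l|ccccccc}
\text{vertex}&X_{14}&X_1&V&X_5&R&S&T\\\hline
\text{length of next side}&a&y&a-x&y&y&y&2a-x\\
\text{its direction}&60&\theta-60&180&\theta+60&360-\theta&\theta+120&360\\
\text{angle}&120&\delta&\gamma&\delta&\lambda&\mu&\gamma
\end{array}
\]
where
\[\gamma=180-\alpha,\qquad\delta=270-\beta,\qquad\lambda=360-2\alpha,\qquad\mu=360-2\beta.\]
As $120<\theta<150$, the direction increases strictly, by steps less than $180$, and makes one full turn. So $K$ is a convex heptagon.

Add the counterclockwise boundaries of the five polygons. The four bases and the segments $X_8R$ and $X_{10}S$ are each travelled once in each direction. What remains is the boundary of $\Tile(a,b)$. Taking winding numbers, the indicator functions of the five polygons add up almost everywhere to that of the tile.
\end{proof}

\begin{definition}
The triple $(a,b,x)$ is \term{admissible} if it satisfies \eqref{eq:range} and $4\alpha$ is not an integer.
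\end{definition}

The second condition excludes finitely many values of $\alpha$.

\begin{lemma}\label{lem:example}
The triple $(3,\sqrt3,1)$ is admissible and gives the pair \eqref{eq:pair}.
\end{lemma}

\begin{proof}
The inequalities \eqref{eq:range} read $0<1<3$ and $5/2<3<4$. Substitution gives the coordinates \eqref{eq:pair}, those of $K$ being listed from $T=0$. From $E-A=-\rho$ and $B-A=-3+2\rho$ we get $\cos\alpha=-1/(2\sqrt7)$. So $2\cos2\alpha=-13/7$. This is not an algebraic integer, hence $\alpha$ is irrational.
\end{proof}

\subsection{Vertex neighbourhoods}

From here to the end of Section~\ref{ss:equiv}, the triple is admissible and we consider an arbitrary tiling by $P$ and $K$.

Let $z$ be a corner of some tile. Each tile containing $z$ occupies an angle there, which is $180$ if $z$ is interior to one of its sides.

\begin{lemma}\label{lem:vertices}
The numbers $90,120,180,\alpha,\beta,\gamma,\delta,\lambda,\mu$ are distinct. Up to order, the angles around $z$ form one of the following lists:
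\begin{gather*}
(\lambda,\alpha,\alpha),\qquad(\mu,\beta,\beta),\qquad(\delta,\beta,90),\qquad(\delta,\gamma,120),\\
(\alpha,\gamma,180),\qquad(\alpha,\gamma,90,90),\qquad(\alpha,\gamma,\alpha,\gamma),\\
(120,120,120),\qquad(90,90,180),\qquad(90,90,90,90).
\end{gather*}
\end{lemma}

The enumeration is done in Section~\ref{ss:pf-vertices}. Note that $120$ never occurs together with $\alpha$, $\beta$ or $\mu$.

Call a corner \term{firm} if its angle is $120$, $\beta$, $\delta$, $\lambda$ or $\mu$. By the lemma, a firm corner is never interior to a side of another tile. This gives three rules.

\begin{lemma}\label{lem:rules}
Let $s$ and $s'$ be sides of two different tiles that overlap along a segment. Follow both in the same direction, up to their ends.
\begin{enumerate}
\item[\textup{(R1)}] If the end of $s$ is firm, then $s'$ does not go beyond it.
\item[\textup{(R2)}] If both ends are firm, they coincide.
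\item[\textup{(R3)}] If $s$ is a base followed from $A$ to $B$, then $s'$ does not end at a corner of angle $120$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s'$ went beyond the end of $s$, that end would be interior to $s'$. This proves (R1), and (R2) follows. If (R3) failed, then by (R2) the angles $\beta$ and $120$ would occur at the same point.
\end{proof}

\subsection{Environment of a heptagon}

\begin{proposition}\label{prop:env}
Each heptagon of the tiling is surrounded by four pentagons of the tiling, placed as $P_3$, $P_7$, $P_9$ and $P_{11}$ are around $K$.
\end{proposition}

\begin{proof}
Apply an isometry to the tiling so that the heptagon is $K$. A copy of $P$ is determined by its corners $A$ and $B$ and by the side of the line $AB$ on which it lies. The sides $RS$, $RX_5$, $VX_1$ and $ST$ of $K$ all have the length $y$ of a base. So, for each of them, it is enough to find a pentagon whose base runs along it, starting from one of its ends with the correct angle.

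\medskip\noindent\emph{The side $RS$.}
The angles at $R$ are $(\lambda,\alpha,\alpha)$, so two pentagons have their corner $A$ there. One of them has a side along $RS$, which is either its base or its leg $AE$. If it were the leg, (R2) would put the angle $120$ at $S$, together with $\mu$. So it is the base, and this pentagon is $P_9$.

\medskip\noindent\emph{The side $RX_5$.}
The other pentagon at $R$ has one side along the leg $RX_8$ of $P_9$, and one along $RX_5$. By (R3) the first is not its base. So the second is, and this pentagon is $P_7$.

\medskip\noindent\emph{The side $VX_1$.}
At $X_5$ we now have the angles $\delta$ and $\beta$. The remaining angle is $90$, so it is the corner $O$ of a pentagon $\Pi$. The two sides of $\Pi$ at $O$ have lengths $a$ and $b$, and both end at corners of angle $120$. One runs along the leg $X_5X_6$ of $P_7$, and has length $b$ by (R2). The other therefore has length $a$, and it is the segment $X_5X_4$.

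The point $V$ is interior to this side, so the angles at $V$ are $(\alpha,\gamma,180)$. The pentagon whose corner $A$ is at $V$ has one side along $VX_4$ and one along $VX_1$. Since $\Pi$ has angle $120$ at $X_4$, (R3) shows that the first is not the base. So this pentagon is $P_3$.

\medskip\noindent\emph{The side $ST$.}
The angles at $S$ are $(\mu,\beta,\beta)$. They belong to $K$, to $P_9$ and to a pentagon $\Pi'$ whose corner $B$ is at $S$. If the base of $\Pi'$ runs along $ST$, then $\Pi'=P_{11}$ and we are done.

Suppose instead that the leg $BF$ of $\Pi'$ runs along $ST$, and its base along the leg $SX_{10}$ of $P_9$. By (R1) we have $y\le b$. Equality would put the angles $\alpha$ and $120$ together at $X_{10}$, so $y<b$. Hence $T$ is interior to the leg of $\Pi'$, and the angles at $T$ are $(\alpha,\gamma,180)$. Consider the pentagon whose corner $A$ is at $T$. Its base runs either along the rest of the leg of $\Pi'$, or along the side $TX_{14}$ of $K$. Both end at a corner of angle $120$, which contradicts (R3).
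\end{proof}

\subsection{Equivalent tilesets}\label{ss:equiv}

Call \term{cluster} a heptagon together with the four pentagons of Proposition~\ref{prop:env}.

\begin{theorem}\label{thm:equiv}
Let $(a,b,x)$ be admissible. Cutting every tile as in Proposition~\ref{prop:cut} is a bijection from the tilings by $\Tile(a,b)$ to the tilings by $P$ and $K$. It commutes with the isometries of the plane.
\end{theorem}

\begin{proof}
The cutting is well defined and commutes with isometries, because $\Tile(a,b)$ has no symmetry. Neither has $K$, since its angles $\lambda$ and $\mu$ are adjacent and each occurs once. So a tile is determined by its heptagon, and the cutting is injective.

Now consider a tiling by $P$ and $K$, and a pentagon in it. By Lemma~\ref{lem:vertices}, the angles at its corner $B$ are $(\mu,\beta,\beta)$ or $(\delta,\beta,90)$. So this point is the corner $S$, $X_1$ or $X_5$ of some heptagon. At these three points all the angles $\beta$ belong to the cluster of that heptagon: to $P_9$ and $P_{11}$ at $S$, to $P_3$ at $X_1$, and to $P_7$ at $X_5$. So our pentagon is in a cluster. It is in only one, since the heptagon of the cluster is the tile across its base.

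The clusters thus partition the set of tiles. Their unions form a tiling by $\Tile(a,b)$, and cutting it gives back the tiling we started from.
\end{proof}

\subsection{Blue and yellow contractions}\label{ss:contr}

In this section $a\ne b$, and we show that a tiling by $\Tile(a,b)$ has no period. A reader who prefers to quote this from \cite{hat} can go to Section~\ref{ss:main}.

\subsubsection{Hexagons, rhombs and dents}

We regard the tile as having $14$ edges. Call $X_k$ a \term{node} if $k$ is even and a \term{tip} if $k$ is odd. The next two lemmas are proved in Sections~\ref{ss:pf-edges} and~\ref{ss:pf-periods}.

\begin{lemma}\label{lem:edges}
In a tiling by $\Tile(a,b)$, no vertex is interior to an edge, and no node coincides with a tip. In particular, overlapping edges coincide.
\end{lemma}

\begin{lemma}\label{lem:periods}
If some tiling by $\Tile(a,b)$ has a period, then some tiling by $\Tile(a,b)$ has two independent periods.
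\end{lemma}

Since $a\ne b$, Lemma~\ref{lem:edges} lets us rotate any tiling so that the directions of all edges of length $a$ are multiples of $60$. Each tile is then the image of the reference tile by a map $z\mapsto\rho^kz+c$ or $z\mapsto\rho^k\bar z+c$. In the first case we call it \term{blue} and set $p=\rho^{k-1}$. In the second we call it \term{yellow} and set $p=\rho^k$.

Let $u=a-ib$, and in the reference tile let $I=X_{13}+ib$. The table shows that:
\begin{itemize}
\item the \term{hexagon} $IX_{14}X_2X_4X_6X_8$ has successive sides $u,u\rho,\dots,u\rho^5$;
\item the \term{rhomb} $X_{10}X_{12}IX_8$ has successive sides $u\rho^{-1},\ \bar u,\ -u\rho^{-1},\ -\bar u$.
\end{itemize}
The \term{dents} are the six triangles $X_{k-1}X_kX_{k+1}$ for $k=1,3,\dots,11$, and the two triangles $X_{12}X_{13}I$ and $IX_{13}X_{14}$. Those at $X_1$ and $X_5$ are clockwise and get the sign $-$. The others are counterclockwise and get the sign $+$. As a sum of directed segments,
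\begin{equation}\label{eq:cycle}
\text{boundary of the tile}=\text{hexagon}+\text{rhomb}+\text{the eight dents}.
\end{equation}
We carry all this to every tile. In yellow tiles we reverse the direction of travel, so that signs are kept and the boundary stays counterclockwise.

A dent has a right angle at a tip. The two sides leaving the tip are $aq$ and $\pm ibq$, for some power $q$ of $\rho$. We call the dent \term{blue} if the second side is $ibq$, and \term{yellow} otherwise. Its hypotenuse gets the same colour. Its \term{weight} is $q^2$ multiplied by its sign. The side $X_8I$ gets the colour of the tile.

With these conventions, all sides of a hexagon have the colour of its tile. In tiles of either colour, the rhomb has successive sides $up$, $\bar u\rho p$, $-up$, $-\bar u\rho p$, alternately blue and yellow.

\begin{lemma}\label{lem:weights}
In each tile, the blue dents have total weight $2p^2$ and the yellow dents have total weight $2\rho^2p^2$. At each tip of the tiling, the blue dents and the yellow dents have the same total weight.
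\end{lemma}

\begin{proof}
In the reference tile $p^2=\rho^4$. The blue dents are at $X_1,X_3,X_5,X_7,X_{11},X_{13}$, with weights $-\rho^2,\rho^4,-1,\rho^2,\rho^4,1$, whose sum is $2\rho^4$. The yellow dents are at $X_9$ and $X_{13}$, each with weight $1$. Complex conjugation exchanges the colours and conjugates the weights, which gives the claim for the yellow tile with $p=1$. Rotation by $\rho^k$ multiplies $p^2$ and all weights by $\rho^{2k}$.

If the angles at a tip are $90$ and $270$, the two dents there are the same triangle with opposite signs. Otherwise all angles are $90$ or $180$, and there are four positive dents. The sides separating them have lengths $a,b,a,b$. So they have equal weights and alternating colours.
\end{proof}

\subsubsection{Coordinates in the two contractions}

We define complex functions $f$ and $g$ on the vertices of the tiling by their increments along edges. For a unit vector $w$, the increment of $(f,g)$ is
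\[\tfrac12(w,w)\ \text{ along an edge }aw,\qquad \tfrac12(iw,-iw)\ \text{ along an edge }bw.\]
Around a tile, the edges of length $a$ add up to zero, and so do those of length $b$. As the plane is simply connected, $f$ and $g$ exist. For each tile separately, we extend them to its point $I$ by applying the same rule to $X_{13}I$.

It follows that the increment of $(f,g)$ is $(w,0)$ along a blue segment $uw$, and $(0,w)$ along a yellow segment $\bar uw$. So $f$ contracts the yellow segments and $g$ contracts the blue ones.

For two functions $\varphi,\psi$ on the vertices $z_1,\dots,z_n$ of a closed polygonal line, put
\[\br\varphi\psi=\frac12\sum_j\bigl(\varphi(z_j)\psi(z_{j+1})-\varphi(z_{j+1})\psi(z_j)\bigr).\]
This does not change when constants are added to $\varphi$ or $\psi$, and it is additive in decompositions such as \eqref{eq:cycle}. We have
\begin{equation}\label{eq:table}
\begin{array}{l|cccc}
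&\br{\bar f}{f}&\br{\bar g}{g}&\br{\bar f}{g}&\br{f}{g}\\\hline
\text{blue hexagon}&3\sqrt3\,i&0&0&0\\
\text{yellow hexagon}&0&3\sqrt3\,i&0&0\\
\text{rhomb}&0&0&\rho&\rho p^2\\
\text{dent of sign }\pm&0&0&\pm1/4&\pm q^2/4
\end{array}
\end{equation}
Indeed, on a hexagon one function is constant and the other traces a regular hexagon of side $1$, for which the bracket is $2i$ times the area. The image of a rhomb under $(f,g)$ is the parallelogram spanned by $(p,0)$ and $(0,\rho p)$. The image of a counterclockwise dent is the triangle spanned by $\frac12(q,q)$ and $\frac12(-q,q)$ if it is blue, and by $\frac12(q,-q)$ and $\frac12(q,q)$ if it is yellow. The bracket is the corresponding $2\times2$ determinant for a parallelogram, and half of it for a triangle.

\begin{proposition}[\cite{hat}]\label{prop:noperiod}
If $a\ne b$, no tiling by $\Tile(a,b)$ has a period.
\end{proposition}

\begin{proof}
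By Lemma~\ref{lem:periods} it is enough to exclude a tiling with two periods $\tau_1,\tau_2$ forming a positively oriented basis. Modulo $\Lambda=\Z\tau_1+\Z\tau_2$, let there be $m$ blue tiles and $n$ yellow tiles.

For $\varphi\in\{f,\bar f,g,\bar g\}$, the difference $\varphi_j=\varphi(z+\tau_j)-\varphi(z)$ does not depend on the vertex $z$. Put $[\varphi,\psi]=\varphi_1\psi_2-\varphi_2\psi_1$. We claim that $[\varphi,\psi]$ is the sum of $\br\varphi\psi$ over the boundaries of the $m+n$ tiles. To see this, extend the functions from the vertices of the tiling to continuous piecewise affine functions, affine on edges and with $\Lambda$-periodic differentials. By Stokes' formula on each tile, the sum is $\int_{\C/\Lambda}d\varphi\wedge d\psi$. Each function is an $\R$-linear map plus a periodic function. The periodic parts do not contribute to the integral, and the linear parts give $[\varphi,\psi]$.

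Each tile has six positive dents and two negative ones. So \eqref{eq:cycle} and \eqref{eq:table} give
\[[\bar f,f]=3\sqrt3\,i\,m,\qquad[\bar g,g]=3\sqrt3\,i\,n,\qquad[\bar f,g]=(1+\rho)(m+n).\]
Let $W$ be the sum of $p^2$ over the $m+n$ tiles. By the first part of Lemma~\ref{lem:weights},
\[[f,g]=\rho W+\tfrac14(2W+2\rho^2W).\]
The second part, summed over the tips modulo $\Lambda$, gives $2W=2\rho^2W$. So $W=0$ and $[f,g]=0$.

The determinants of four vectors of $\C^2$ satisfy the Plücker relation
\[[\bar f,f]\,[\bar g,g]-[\bar f,\bar g]\,[f,g]+[\bar f,g]\,[f,\bar g]=0.\]
Here $[f,\bar g]$ is the conjugate of $[\bar f,g]$, and $|1+\rho|^2=3$. We get $(m+n)^2=9mn$, that is,
\[9(m-n)^2=5(m+n)^2.\]
Since $m+n>0$ and $\sqrt5$ is irrational, this is impossible.
\end{proof}

\subsection{Aperiodicity}\label{ss:main}

\begin{theorem}\label{thm:main}
Let $(a,b,x)$ be admissible. The convex pentagon $P$ and the convex heptagon $K$ form an aperiodic set if and only if $a\ne b$. In particular the two polygons \eqref{eq:pair} form an aperiodic set.
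\end{theorem}

\begin{proof}
$\Tile(a,b)$ tiles the plane, hence so do $P$ and $K$. By Theorem~\ref{thm:equiv}, corresponding tilings have the same periods. If $a\ne b$ there are none, by Proposition~\ref{prop:noperiod}. If $a=b$ we can cut a periodic tiling by $\Tile(a,a)$. The last claim follows from Lemma~\ref{lem:example}.
\end{proof}

The next statement is the only one that depends on a computer search, through Rao's preprint.

\begin{corollary}\label{cor:two}
The least number of members of an aperiodic set of convex polygons is two.
\end{corollary}

\begin{proof}
It remains to exclude a single polygon. Triangles and quadrilaterals tile periodically. A convex pentagon that tiles belongs to one of fifteen families \cite{Rao}, and a convex hexagon that tiles belongs to one of Reinhardt's three families \cite[Chapter~9]{GS}. All members of these families tile periodically. A convex polygon with seven or more sides does not tile \cite{Ni}.
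\end{proof}

\section{Deferred proofs}

\subsection{The list of vertex neighbourhoods}\label{ss:pf-vertices}

\begin{proof}[Proof of Lemma~\ref{lem:vertices}]
Write $\alpha=105+t$, so that $|t|<15$ and
\[\beta=105-t,\quad\gamma=75-t,\quad\delta=165+t,\quad\lambda=150-2t,\quad\mu=150+2t.\]
If $kt\in15\Z$ for an integer $k$ with $1\le|k|\le5$, then $60t\in15\Z$, so $4\alpha\in\Z$. This is excluded. In particular the nine angles are distinct.

Each angle has the form $15j+ct$ with $j\in\Z$ and $c\in\{0,\pm1,\pm2\}$, and it is greater than $60|c|$. The angles around $z$ add up to $360$. So the sum $k$ of their coefficients $c$ satisfies $|k|\le5$ and $kt\in15\Z$. Hence $k=0$.

Among the angles with $c\ne0$, remove pairs with opposite coefficients for as long as possible. What remains splits into triples with coefficients $(2,-1,-1)$ or $(-2,1,1)$. The possible groups and their sums are
\[
\begin{array}{llll}
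\alpha+\gamma=180,&\alpha+\beta=210,&\delta+\gamma=240,&\delta+\beta=270,\\
\lambda+\mu=300,&\mu+2\gamma=300,&\mu+\beta+\gamma=330,&\mu+2\beta=360,\\
\lambda+2\alpha=360,&\lambda+\alpha+\delta=420,&\lambda+2\delta=480.
\end{array}
\]
There are at most two groups, and if there are two then both are $(\alpha,\gamma)$.

If there is one group, its complement to $360$ is a sum of terms $90$, $120$ and $180$. This rules out the sums $210$, $300$, $330$, $420$ and $480$. The others give the first six lists of the lemma.

If there is no group, we solve $120j+90l=360$ in non-negative integers and find $(j,l)=(3,0)$ or $(0,4)$. As at least one angle is not flat, we get the last three lists.
\end{proof}

\subsection{Edges}\label{ss:pf-edges}

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
The angle of a tile is a multiple of $120$ at a node, and a multiple of $90$ at any other boundary point. By the equation $120j+90l=360$ again, a node meets only nodes.

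Suppose that a tip $z$ is interior to an edge $s$, and choose such a pair with $s$ as short as possible. On the other side of $s$, the angles at $z$ are one flat tip or two right-angled tips. So two edges $s'$ and $s''$ leave $z$ in opposite directions along the line of $s$, and both end at nodes.

They have the same length. For a flat tip both have length $a$. For two right angles, the two edges perpendicular to $s$ overlap and end at nodes, so they are equal; and each right angle has one edge of length $a$ and one of length $b$.

Let $s'$ be the one heading towards the node of $s$. It ends exactly there, so it is shorter than $s$. The node of $s''$ is neither interior to $s$ nor at the tip of $s$. So the tip of $s$ is interior to $s''$. But $s''$ is shorter than $s$, a contradiction.
\end{proof}

\subsection{From one period to two}\label{ss:pf-periods}

This is the classical argument of \cite[Theorem~3.7.1]{GS}.

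\begin{proof}[Proof of Lemma~\ref{lem:periods}]
Let $\tau$ be a period. For a vertex $v$, let $\mathcal S_v$ be the set of tiles meeting the line $v+\R\tau$. It is determined by the tiles meeting the segment $[v,v+\tau]$, whose number is bounded. By Lemma~\ref{lem:edges} these tiles take finitely many orientations and are connected through common vertices. So there are finitely many possibilities for $\mathcal S_v-v$.

Choose vertices $v$ and $v+\sigma$, with $\sigma\notin\R\tau$, such that $\mathcal S_{v+\sigma}=\mathcal S_v+\sigma$. Let $Z$ be the closed strip between the two lines, and let $\mathcal B$ be the set of tiles meeting $Z$. Consider the union of the families $\mathcal B+j\sigma$ for $j\in\Z$. Two consecutive families have the same tiles along the line between their strips. Since tiles are connected, any tile of the union that meets $Z+j\sigma$ therefore belongs to $\mathcal B+j\sigma$. So the union covers every strip without overlap. It is a tiling with periods $\tau$ and $\sigma$.
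\end{proof}

\section{The pentagon has to be reflected}\label{sec:refl}

Every cluster contains three pentagons of one handedness and one of the other. By Theorem~\ref{thm:equiv}, no admissible pair tiles the plane by translations and rotations alone.

The heptagon can be spared. For $a=b=1$, all but finitely many $x$ with $\sqrt3-1<x<1$ are admissible. Theorem~\ref{thm:equiv} then matches the tilings in which no heptagon is reflected with the tilings by $\Tile(1,1)$ without reflections. These are the Spectre tilings, which exist and have no period \cite{chiral,Ch}. If mirror images are counted separately, this still makes three shapes, as in \cite{Su}. We leave open the convex analogue of the step from the Hat to the Spectre.

\begin{question*}
Are there two convex polygons that tile the plane by translations and rotations alone, such that no such tiling has a period?
\end{question*}

\end{document}
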